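\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\counterwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title{A power saving for triangles and cliques \\ in lattice-like point-line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
K\"odm\"on, Li, and Zeng asked whether $n$ points and $n$ lines in the plane with no triangle determine $O(n^{4/3-c})$ incidences for some $c>0$. We prove this when the points form a polynomially dense subset of a generalized arithmetic progression of bounded rank, or of the rational points up to a given height. The same holds with the triangle replaced by a clique of any fixed size, and hence by the subdivision of any graph. The proof combines the spectrum of the collinearity graph with the Chinese remainder theorem. For arbitrary point sets the question remains open.

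We also construct triangle-free arrangements with $\Omega(n^{6/5})$ incidences, improving the exponent $7/6$ of Suk and Tomon.
\end{abstract}

\section{Introduction}

The Szemer\'edi--Trotter theorem~\cite{ST} bounds the number of incidences between $n$ points and $n$ lines in the plane by $O(n^{4/3})$. A basic problem is to decide which configurations must appear in arrangements that come close to this bound. A \textit{$t$-clique} consists of $t$ points, no three collinear, and the $\binom t2$ lines they span. A \textit{dual $t$-clique} consists of $t$ lines, no three concurrent, and $\binom t2$ points in which they pairwise meet. Both have the subdivision $K_t'$ of $K_t$ as their incidence graph, and for $t=3$ both are \textit{triangles}. A set of incidences \textit{contains} a configuration if it includes all incidences of that configuration.

Using the regularity method, Solymosi~\cite{Sol} proved that arrangements with no $t$-clique have $o(n^{4/3})$ incidences. Mirzaei and Suk~\cite{MS} obtained the stronger bound $O(n^{4/3-c})$ for arrangements with no grid, whose incidence graph is the subdivision of a complete \textit{bipartite} graph. They conjectured such a power saving for every forbidden configuration. Balko and Frankl~\cite{BF} disproved the conjecture in this generality, but the case of cliques has remained open. K\"odm\"on, Li, and Zeng~\cite{KLZ} derived the grid bound from an unbalanced Zarankiewicz theorem, and asked whether there is a power saving for triangles.

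The partitioning proofs in \cite{MS,KLZ} pass to cells in which a typical line has boundedly many points, and then apply extremal graph theory. For triangles this cannot succeed: by the constructions of Behrend~\cite{Beh} and Ruzsa and Szemer\'edi~\cite{RS}, a cell with $m$ points can be triangle-free and still have $m^{2-o(1)}$ such lines. These constructions live in lattices. One might therefore expect a Behrend-type subset of a lattice to be triangle-free with $n^{4/3-o(1)}$ incidences. We show that this is impossible, for triangles and for all larger cliques.

A \textit{generalized arithmetic progression} of \textit{rank} $D$ is a set
\begin{equation*}
\{v_0+u_1v_1+\dots+u_Dv_D : u_i\in\Z,\ 0\le u_i\le b_i\},
\end{equation*}
where $v_0,\dots,v_D\in\R^2$ and the $b_i$ are positive integers. Its \textit{volume} is $\prod_i(b_i+1)$.

\begin{theorem}\label{main}
For all integers $t\ge3$ and $D\ge1$ there is $c>0$ such that the following holds for large $n$. Let $P$ be a set of at most $n$ points lying in a generalized arithmetic progression of rank at most $D$ and volume at most $n^{1+c}$, and let $L$ be any set of at most $n$ lines. Then every set of at least $n^{4/3-c}$ incidences between $P$ and $L$ contains both a $t$-clique and a dual $t$-clique.
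\end{theorem}

Theorem~\ref{main} applies to the extremal examples of Erd\H{o}s and Elekes~\cite{El}, to those of Sheffer and Silier~\cite{SS}, to their analogues over any fixed number field~\cite{GS,Cu}, and to all their subarrangements. By Freiman's theorem (see~\cite{TV}), it also applies to polynomially dense subsets of any planar set with bounded doubling. To our knowledge, no power saving for triangles was previously known even for subsets of the square grid.

Solymosi and Tidor~\cite{SoTi} recently found an extremal example that is far from a Cartesian product: the central projection of a cube in $\Z^3$. Our method covers it as well.

\begin{theorem}\label{height}
For every $t\ge3$ there is $c>0$ such that the following holds for large $H$. Let $P$ be a set of points of the real projective plane represented by integer vectors of length at most $H$, and let $L$ be any set of at most $H^3$ lines. Then every set of at least $H^{4-c}$ incidences between $P$ and $L$ contains both a $t$-clique and a dual $t$-clique.
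\end{theorem}

These theorems fall short of a full answer to the question in~\cite{KLZ}, which makes no assumption on the point set. We discuss what is missing in Section~\ref{sec_remark}.

In the other direction, Suk and Tomon~\cite{SuTo} constructed triangle-free arrangements with $n^{7/6-o(1)}$ incidences (see also~\cite{SZ}). A short construction does better.

\begin{theorem}\label{lower}
There are triangle-free arrangements of at most $n$ points and at most $n$ lines in $\R^2$ with $\Omega(n^{6/5})$ incidences.
\end{theorem}

Here is the idea behind Theorems~\ref{main} and~\ref{height}. Join two points if they lie on a common line, and consider a part of the arrangement where lines have about $Q$ points. The resulting graph is an edge-disjoint union of $Q$-cliques, so it is nearly positive semidefinite, and every set of density well above $1/Q$ spans an edge. We want an edge inside a neighborhood, but neighborhoods have density at most about $1/Q$, so this just fails. In a lattice, however, a neighborhood is a dense subset of a set defined by congruences. We arrange for the moduli to be coprime, so that these sets are nearly four-wise independent samples of the vertices. A fourth moment computation then shows that near positive semidefiniteness survives on a typical sample. Controlling a sparse set through a pseudorandom majorant is the idea of Green and Tao~\cite{GT}, and our fourth moment plays the role of the linear forms condition of Conlon, Fox, and Zhao~\cite{CFZ}. We use no regularity lemma or dense model theorem, and this keeps all losses polynomial.

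\medskip

Section~\ref{sec_sample} contains the sampling lemma, and Section~\ref{sec_grid} uses it to find cliques in a thin integer grid. Theorems~\ref{main} and~\ref{height} are reduced to this case in Sections~\ref{sec_gap} and~\ref{sec_height}. We prove Theorem~\ref{lower} in Section~\ref{sec_lower} and list open problems in Section~\ref{sec_remark}. We write $[n]=\{1,\dots,n\}$. Constants in $O(\cdot)$, $\lesssim$, $\asymp$, and the rates in $o(1)$, may depend on $t$ and $D$.

\section{Sampling the collinearity graph}\label{sec_sample}

In this section and the next, $t\ge3$ is fixed, $k$ is a large integer, $\delta>0$, and
\begin{equation*}
A=k^{20},\qquad W_Q=[Q]\times[QA].
\end{equation*}
A \textit{flag} is a pair $(p,a)\in\R^2\times[A]$. It stands for the incidence between $p$ and the line of slope $a$ through $p$. Fix a set $F$ of flags. Distinct points $p,p'$ are \textit{joined} if the line through them has a slope $a\in[A]$ with $(p,a),(p',a)\in F$. A point is \textit{rich} if it belongs to at least $\delta A$ flags of $F$. Vertical lines are called \textit{columns} and are named by their $x$-coordinates. Two points in the same column are never joined.

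Let $X\subset\Z$, and let $h_x$ be a positive integer for each $x\in X$. A random set $S\subset X\times\Z$ is a \textit{sample} with \textit{moduli} $h_x$ and \textit{error} $\eta$ if it always meets each column $x\in X$ in exactly one residue class modulo $h_x$, and
\begin{equation*}
\Big|\Pr[p_1,\dots,p_j\in S]-\frac1{h_{x_1}\cdots h_{x_j}}\Big|\le\eta
\end{equation*}
whenever $j\le4$ and $p_1,\dots,p_j$ are integer points in distinct columns $x_1,\dots,x_j\in X$.

\begin{lemma}\label{sampling}
Let $Q$ be an integer with $k^{2^{-t}}\le Q\le k$, let $X\subset[Q]$, and let $h\ge1$. Let $S$ be a sample on the columns $X$ with error $k^{-10}$, whose moduli lie in $[h,k^2]$ and have no prime factor up to $Q$. Let $N$ be a random set of rich points that is always contained in $S\cap W_Q$. Then the expected number of ordered joined pairs in $N$ is at least
\begin{equation*}
\frac{\delta^2}{2Q}\big(\E|N|\big)^2-Q^{3-1/60}\,\frac{A^2}{h^2}.
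\end{equation*}
\end{lemma}

\begin{proof}
We may assume $X\ne\emptyset$, so $h\le k^2$. Put $V=X\times[QA]$ and $\Delta=QA$, and let $G$ be the adjacency matrix of the graph of joined pairs on $V$.

\medskip
\noindent\textbf{Degrees and codegrees}: Let $(U,u)$ be either $(V,1)$ or $(S\cap V,h)$. We claim that:
\begin{itemize}
\item[(a)] every column contains at most $2\Delta/u$ points of $U$;
\item[(b)] every point of $V$ has at most $2\Delta/u$ neighbors in $U$;
\item[(c)] any two distinct points of $V$ have at most $Q^{o(1)}A/u$ common neighbors in $U$.
\end{itemize}
Part (a) is clear. A neighbor of $(x_1,y_1)$ in column $x$ has the form $(x,y_1+a_1d_1)$, where $d_1=x-x_1\neq0$ and $a_1\in[A]$. Since $d_1$ is coprime to $h_x$, membership in $S$ fixes $a_1$ modulo $h_x$. This gives (b).

If this point is also a neighbor of $(x_2,y_2)$, then $y_1+a_1d_1=y_2+a_2d_2$ with $d_2=x-x_2\ne0$ and $a_2\in[A]$. So $g=\gcd(d_1,d_2)$ divides both $x_1-x_2$ and $y_1-y_2$, and $a_2$ is fixed modulo $|d_1|/g$. Membership in $S$ also fixes $a_2$ modulo the coprime number $h_x$. Thus column $x$ contains at most $1+Ag/(u|d_1|)$ common neighbors in $U$. One of $x_1-x_2$ and $y_1-y_2$ is a nonzero integer of size $Q^{O(1)}$, so the divisor bound leaves $Q^{o(1)}$ possible values of $g$. For each of them, the sum of $g/|d_1|$ over the relevant columns is $O(\log Q)$. This gives (c).

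\medskip
\noindent\textbf{Splitting the spectrum}: At most $2QA^2$ lines with slope in $[A]$ meet $V$. Let $M$ be the zero-one matrix, with rows indexed by $V$ and columns by these lines, that records the flags of $F$. Then $MM^T-G$ is diagonal with entries between $0$ and $A$. Hence the eigenvalues $\lambda$ of $G$ are all at least $-A$. By (b) and (c),
\begin{equation*}
\sum_\lambda|\lambda|^3\le\tr G^3+2A\tr G^2\le Q^{o(1)}A\tr G^2\le Q^{o(1)}\Delta^3.
\end{equation*}
Put $\tau=Q^{-1/13}$. Write $G=R+E$, where $R$ is the part of the spectral decomposition of $G$ with eigenvalues greater than $\tau\Delta$. Then $R$ is positive semidefinite. Since $A\le\tau\Delta$, we have
\begin{equation}\label{eq:E}
\|E\|\le\tau\Delta\qquad\text{and}\qquad\tr E^4\le Q^{o(1)}\tau\Delta^4,
\end{equation}
where $\|\cdot\|$ is the operator norm. The matrix $G^4/(\tau\Delta)^3-R$ is positive semidefinite, and (b) and (c) give
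\begin{equation*}
G^4(p,p)=\sum_{p'}G^2(p,p')^2\le Q^{o(1)}A\Delta^2.
\end{equation*}
So the diagonal entries of $R$, and therefore all its entries, have absolute value at most $\kappa/Q$ for some $\kappa=Q^{3/13+o(1)}$.

\medskip
\noindent\textbf{The error term on the sample}: Let $E_S$ be the principal submatrix of $E$ on $S\cap V$. We will show that
\begin{equation}\label{eq:ES}
\E\tr E_S^4\le Q^{-1/13+o(1)}(\Delta/h)^4.
\end{equation}

Take $(U,u)$ as above, and let $\bar E$ be the matrix on $U$ with entries $G(p,p')+\kappa/Q$. These entries are at most $2$, and they dominate the absolute values of the corresponding entries of $E$. By (a)--(c), the row sums of $\bar E$ and the diagonal entries of $\bar E^2$ are $O(\kappa\Delta/u)$, while the other entries of $\bar E^2$ are at most $Q^{o(1)}\kappa^2A/u$. It follows that all entries of $\bar E^3$ are at most $Q^{o(1)}\kappa^3A\Delta/u^2$.

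Give a quadruple $(p_1,p_2,p_3,p_4)\in U^4$ the \textit{weight} $\bar E(p_1,p_2)\bar E(p_2,p_3)\bar E(p_3,p_4)\bar E(p_4,p_1)$, and call it \textit{degenerate} if two of its terms lie in the same column. There are at most $Q(2\Delta/u)^2$ ordered pairs of points of $U$ that share a column. If $p_1,p_2$ share a column, then $\bar E(p_1,p_2)=\kappa/Q$. So such quadruples have total weight at most
\begin{equation*}
Q\Big(\frac{2\Delta}u\Big)^2\cdot\frac\kappa Q\cdot Q^{o(1)}\frac{\kappa^3A\Delta}{u^2}=Q^{-1+o(1)}\kappa^4\Big(\frac\Delta u\Big)^4.
\end{equation*}
The quadruples in which $p_1,p_3$ share a column have total weight at most
\begin{equation*}
Q\Big(\frac{2\Delta}u\Big)^2\cdot Q^{o(1)}\Big(\frac{\kappa^2A}u\Big)^2+|U|\cdot O\Big(\frac{\kappa\Delta}u\Big)^2\le Q^{-1+o(1)}\kappa^4\Big(\frac\Delta u\Big)^4,
\end{equation*}
where the second term accounts for $p_1=p_3$. By cyclic symmetry, the degenerate quadruples in $U^4$ have total weight at most $Q^{-1/13+o(1)}(\Delta/u)^4$. The bounds on $\bar E$ and $\bar E^3$ also show that all of $V^4$ has total weight at most $Q^{o(1)}\kappa^4\Delta^4$.

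Now let $Z$ be the diagonal matrix on $V$ with entry $h_x^{-1/2}$ at each point of column $x$. Write $x_i$ for the column of $p_i$, and $\pi=E(p_1,p_2)E(p_2,p_3)E(p_3,p_4)E(p_4,p_1)$. Then
\begin{equation*}
\E\tr E_S^4-\tr(ZEZ)^4=\sum_{V^4}\pi\cdot\Big(\Pr[p_1,\dots,p_4\in S]-\frac1{h_{x_1}h_{x_2}h_{x_3}h_{x_4}}\Big).
\end{equation*}
The nondegenerate quadruples contribute at most $k^{-10}Q^{o(1)}\kappa^4\Delta^4$, and $k^{-10}\le1/(Qh^4)$. For the degenerate ones we bound the two terms in the bracket separately, using $U=S\cap V$ for the first and $U=V$ for the second. Each of these three contributions is at most $Q^{-1/13+o(1)}(\Delta/h)^4$. Finally, $\tr(ZEZ)^4\le\|Z\|^8\tr E^4\le h^{-4}\tr E^4$, so \eqref{eq:ES} follows from \eqref{eq:E}.

\medskip
\noindent\textbf{Counting the joined pairs}: The quantity to be estimated is $\E\,1_N^TR1_N+\E\,1_N^TE1_N$. Since $|N|\le2Q\Delta/h$, inequality \eqref{eq:ES} gives
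\begin{equation*}
\E\,|1_N^TE1_N|\le\frac{2Q\Delta}h\big(\E\tr E_S^4\big)^{1/4}\le Q^{3-1/52+o(1)}\frac{A^2}{h^2}.
\end{equation*}
Put $f=\E\,1_N$. Its entries are at most $2/h$, so $\|f\|^2\le4Q\Delta/h^2$. As $R$ is positive semidefinite,
\begin{equation*}
\E\,1_N^TR1_N\ge f^TRf\ge\|M^Tf\|^2-(A+\tau\Delta)\|f\|^2\ge\|M^Tf\|^2-8\tau Q^3\frac{A^2}{h^2}.
\end{equation*}
The vector $f$ is supported on rich points, so the entries of $M^Tf$ sum to at least $\delta A\,\E|N|$. By the Cauchy--Schwarz inequality, $\|M^Tf\|^2\ge\delta^2(\E|N|)^2/(2Q)$. This proves the lemma.
\end{proof}

\section{Cliques in a thin grid}\label{sec_grid}

We now build a clique one vertex at a time, keeping the common neighborhood dense in a sample. Put $\gamma=4^{-t}/100$.

\begin{proposition}\label{thin}
If $k$ is large, then every $F\subset W_k\times[A]$ with $|F|\ge2k^{-\gamma}|W_k|A$ contains a $t$-clique.
\end{proposition}

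\begin{proof}
Let $\delta=k^{-\gamma}$, so at least $\delta|W_k|$ points of $W_k$ are rich. We will repeatedly change coordinates by maps
\begin{equation}\label{eq:hom}
(x,y)\mapsto\Big(\frac{x-x_0}m,\frac{y-y_0}m\Big),\qquad x_0,y_0\in\Z,\quad m\in\Z_{>0}.
\end{equation}
These preserve slopes, and we transport $F$ along them. If $m$ is coprime to the moduli of a sample, then the integer points in the image of the sample form a sample on the columns with integer image. The moduli and the error do not change.

Define $\beta_0=\delta$ and $\beta_{s+1}=\delta^2\beta_s^2$, so that $\beta_s\ge\delta^{3\cdot2^s}$. Define $k_0=k$, $Q_s=\lceil\sqrt{k_s}\,\rceil$, and $k_{s+1}=3Q_s$. For $0\le s\le t-2$ we have $k^{2^{-s-1}}\le Q_s\le k_s/6$, and our choice of $\gamma$ gives
\begin{equation}\label{eq:beta}
\beta_{s+1}\ge Q_s^{-1/100}.
\end{equation}
For $s=0,\dots,t-1$ we construct the following, in suitable coordinates and on a common probability space. Here $h=Q_0\cdots Q_{s-1}$, and $2^sh=O(k)\le k^2$.
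\begin{itemize}
\item[(i)] A sample $S$ on columns $X\subset[k_s]$ with error $sk^{-17}$, whose moduli lie in $[h,2^sh]$ and have no prime factor up to $k_s/3$.
\item[(ii)] A random set $N\subset S\cap W_{k_s}$ of rich points with $\E|N|\ge k^{-o(1)}\beta_sk_s^2A/h$.
\item[(iii)] Random points $v_1,\dots,v_s$ such that, for every $p\in N$, the points $v_1,\dots,v_s,p$ are pairwise joined and no three are collinear.
\end{itemize}
For $s=t-1$, any outcome with $N\ne\emptyset$ yields a $t$-clique. For $s=0$, take $X=[k]$, take all moduli equal to $1$, and let $N$ be the set of rich points. Now suppose that stage $s\le t-2$ has been constructed, and write $Q=Q_s$.

\medskip
\noindent\textbf{Finding a prime factor}: Let $q\in(Q,2Q]$ be prime, and split $W_{k_s}$ into its $q^2$ residue classes modulo $q$. Each class is sent into $W_Q$ by a map \eqref{eq:hom} with $m=q$. Apply Lemma~\ref{sampling} to each class, and sum using the Cauchy--Schwarz inequality. The expected number of ordered joined pairs in $N$ that are congruent modulo $q$ is at least
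\begin{equation*}
\frac{\delta^2}{2Qq^2}\big(\E|N|\big)^2-q^2Q^{3-1/60}\frac{A^2}{h^2}\ge k^{-o(1)}\beta_{s+1}Q^5\frac{A^2}{h^2},
\end{equation*}
where we used (ii) and \eqref{eq:beta}. There are $Q^{1-o(1)}$ choices of $q$. Summing over them, we obtain in expectation at least $k^{-o(1)}\beta_{s+1}Q^6A^2/h^2$ triples $(q,p,p')$ such that $p,p'\in N$ are joined and
\begin{equation*}
p'-p=mq\,(1,a)\qquad\text{for some }m\in[Q]\text{ and }a\in[A].
\end{equation*}

For each $m\in[Q]$, cover $[k_sA]$ by at most $2Q$ disjoint progressions of the form $y_0+m[QA]$. Classify the triples by $m$, by the column $x_0$ of $p$, and by the progression containing the second coordinate of $p$. There are at most $2Q^4$ types. Fix a type whose expected number of triples is at least
\begin{equation}\label{eq:type}
k^{-o(1)}\beta_{s+1}Q^2A^2/h^2,
\end{equation}
and change coordinates by \eqref{eq:hom} with its values of $x_0,y_0,m$. The triples of this type now have
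\begin{equation*}
p=(0,b)\quad\text{with }b\in[QA],\qquad p'=(q,b+aq)\in W_{3Q}.
\end{equation*}

\medskip
\noindent\textbf{The next sample}: Given the outcome of stage $s$, choose $b$ uniformly among the elements of $[QA]$ with $(0,b)\in S$, and put $v_{s+1}=(0,b)$. The possible values of $b$ form a progression with difference $h_{x_0}$. Its length is between $k^{17}$ and $2QA/h$.

Let $X'$ be the set of primes $q\in(Q,2Q]$ with $x_0+mq\in X$, and define
\begin{equation*}
S'=\{(q,y)\in S: q\in X',\ y\in\Z,\ y\equiv b\pmod q\}.
\end{equation*}
The old moduli have no prime factor up to $2Q$. So $S'$ meets column $q$ in one residue class modulo $qh_{x_0+mq}$, and these new moduli are as required in (i). Take distinct $q_1,\dots,q_j\in X'$. Conditionally on stage $s$, the Chinese remainder theorem shows that $b$ has any prescribed residues modulo $q_1,\dots,q_j$ with probability within $k^{-17}$ of $1/(q_1\cdots q_j)$. Hence $S'$ is a sample with error $(s+1)k^{-17}$.

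If $v_{s+1}\notin N$, let $N'=\emptyset$. Otherwise let $N'$ consist of the points $p'\in N\cap(X'\times\Z)$ that are joined to $v_{s+1}$ and lie on none of the lines $v_iv_{s+1}$ with $i\le s$. Then $N'\subset S'\cap W_{3Q}$, and (iii) holds at stage $s+1$. The excluded lines are not vertical, so they contain at most $3sQ$ points of $W_{3Q}$. Dividing \eqref{eq:type} by the number of choices for $b$, we get
\begin{equation*}
\E|N'|\ge k^{-o(1)}\beta_{s+1}\frac{QA}h-3sQ\ge k^{-o(1)}\beta_{s+1}\frac{k_{s+1}^2A}{hQ}.
\end{equation*}
This is (ii) at stage $s+1$, and the construction is complete.
\end{proof}

\section{Generalized arithmetic progressions}\label{sec_gap}

To transfer Proposition~\ref{thin} to other arrangements, we average over projective copies of the thin grid. A pair $(p,w)$ of linearly independent vectors in $\R^3$ \textit{represents} the incidence between the projective point spanned by $p$ and the projective line spanned by $p$ and $w$.

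\begin{lemma}\label{transfer}
Let $K\ge1$ and $z\in\R^3$, and let $\mathcal F,\mathcal B$ be finite sets of pairs of vectors in $\R^3$. Suppose that for every $(p,w)\in\mathcal F$ the vectors $p,w,z$ are linearly independent, and
\begin{equation}\label{eq:closed}
\big(p-xw+(xa-y)z,\ w-az\big)\in\mathcal B\quad\text{for all integers }|x|,|a|\le K,\ |y|\le K^2.
\end{equation}
If the incidences represented by $\mathcal F$ contain no $t$-clique, or contain no dual $t$-clique, then $|\mathcal F|\lesssim K^{-\gamma/20}|\mathcal B|$.
\end{lemma}

\begin{proof}
Since $\mathcal F\subset\mathcal B$, we may assume that $K$ is large. Put $k=\lfloor K^{1/20}\rfloor$. Write flags as triples $(x,y,a)$, and let $\mathcal E=W_k\times[A]$. The map
\begin{equation*}
T_{x,y,a}(p,w)=(p+xw+yz,\ w+az)
\end{equation*}
is a bijection, and \eqref{eq:closed} says that $T_{x,y,a}^{-1}(\mathcal F)\subset\mathcal B$. For $(p,w)\in\mathcal B$, let $F_{p,w}$ be the set of $(x,y,a)\in\mathcal E$ with $T_{x,y,a}(p,w)\in\mathcal F$. Then
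\begin{equation*}
\sum_{(p,w)\in\mathcal B}|F_{p,w}|=|\mathcal E||\mathcal F|.
\end{equation*}
If $F_{p,w}\ne\emptyset$, then $p,w,z$ are independent. So $(x,y)\mapsto p+xw+yz$ defines a projective embedding of the plane, which takes the flag $(x,y,a)$ to the incidence represented by $T_{x,y,a}(p,w)$. If there is no $t$-clique, Proposition~\ref{thin} gives $|F_{p,w}|<2k^{-\gamma}|\mathcal E|$, and the bound follows.

The involution $(x,y,a)\mapsto(a,ax-y,x)$ is induced by a point-line duality, so it exchanges cliques with dual cliques. If there is no dual $t$-clique, we repeat the argument with $\mathcal E$ replaced by its image, which also lies in the range allowed in \eqref{eq:closed}.
\end{proof}

We use two standard facts from the geometry of numbers. Let $B\subset\R^D$ be a symmetric convex body, and let $\Gamma$ be a discrete subgroup of $\R^D$ with successive minima $\lambda_1\le\lambda_2\le\cdots$ with respect to $B$. First (see~\cite{He}),
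\begin{equation}\label{eq:count}
|\Gamma\cap B|\asymp\prod_j\max(1,1/\lambda_j).
\end{equation}
Second, by the discrete John theorem~\cite[Lemma 3.36]{TV}, the set $\Gamma\cap B$ lies in a generalized arithmetic progression in $\Gamma$ of rank at most that of $\Gamma$ and of volume $O(|\Gamma\cap B|)$.

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $D$. For $D=1$ the points are collinear, so there are at most $2n$ incidences and nothing to prove. Let $D\ge2$, let $c'\le1/100$ be a valid constant for $D-1$, and take $c$ sufficiently small compared with $c'/D$ and $\gamma/D$. Suppose that some set of at least $n^{4/3-c}$ incidences avoids one of the two configurations. Only these incidences are counted below.

We may assume that the progression has rank $D$ and that $b_1\ge\dots\ge b_D$. Set $b_i=0$ for $i>D$, and put
\begin{equation*}
B=\prod_{i\le D}[-b_i,b_i],\qquad \phi(u)=\sum_{i\le D}u_iv_i\quad(u\in\Z^D),\qquad\rho=n^{c'/(2D)}.
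\end{equation*}
Suppose $\phi(u)=0$ for some nonzero integer vector $u\in\rho B$, which we may take primitive. Then $\phi$ factors through the lattice $\Z^D/\Z u$ in $\R^D/\R u$. Every point of this lattice in the image of $B$ has an integer lift in $2\rho B$. By the discrete John theorem, $P$ lies in a progression of rank at most $D-1$ and volume $O(\rho^Dn^{1+c})\le n^{1+c'}$. This contradicts the induction hypothesis. So $\phi$ is injective on the integer points of $(\rho/2)B$.

Discard the lines with fewer than $m=n^{1/3-c}/2$ incidences, which loses at most half of the incidences. Regard the direction of a remaining line as a one-dimensional subspace $\theta\subset\R^2$, and put $\Gamma_\theta=\phi^{-1}(\theta)$. Taking differences of points on the line shows that $|\Gamma_\theta\cap B|\ge m$. Let $\lambda_1\le\lambda_2\le\cdots$ be the successive minima of $\Gamma_\theta$ with respect to $B$. Call $\theta$ \textit{bad at $j$} if $\lambda_j\le1$ and $\lambda_jb_{2j}<1$.

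\medskip
\noindent\textbf{Removing bad directions}: Fix $j$, and obtain $B'$ from $B$ by multiplying its first $\min(2j-1,D)$ sides by $\rho/4$. The set $P'=\phi(2B'\cap\Z^D)$ has $O(\rho^{2j-1}n^{1+c})$ points.

If $\theta$ is bad at $j$, then the vectors attaining $\lambda_1,\dots,\lambda_j$ vanish in all coordinates $i\ge2j$. Passing from $B$ to $B'$ therefore divides each of the first $j$ minima by at least $\rho/4$, and it increases none of the others. By \eqref{eq:count}, $|\Gamma_\theta\cap B'|\ge m'$ for some $m'\asymp\rho^jm$. Hence, through each point of $\phi(B'\cap\Z^D)$, the line in direction $\theta$ contains at least $m'$ points of $P'$. This gives $\Omega(|P'|)$ incidences with such lines for each direction that is bad at $j$.

By the Szemer\'edi--Trotter theorem, the lines containing at least $m'$ points of $P'$ have $O(|P'|^2/m'^2+|P'|\log|P'|)$ incidences with $P'$ in total. So the number of directions that are bad at $j$ is $O(n^{1+c}/(\rho m^2)+\log n)$. Each direction accounts for at most $n$ of the original incidences. We may therefore discard all bad directions, and also the direction of $v_1$, at a cost of
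\begin{equation*}
O\big(n^{4/3+3c}/\rho+n\log n\big)=o(n^{4/3-c})
\end{equation*}
incidences.

\medskip
\noindent\textbf{The remaining directions are dense in a box}: By the pigeonhole principle, there is $r\ge1$ such that $\Omega(n^{4/3-c}/\log n)$ incidences have directions with $r\le1/\lambda_1<2r$. Keep only these. As their directions are not bad, \eqref{eq:count} gives
\begin{equation*}
m\lesssim\prod_{j\le D/2}\min(b_{2j},2r),\qquad\text{and hence}\qquad m^2\lesssim\prod_{i\le D}\min(b_i,r).
\end{equation*}
In particular, $r\gtrsim m^{1/D}$. The box $(2/r)B$ contains $O(\Pi)$ integer points, where
\begin{equation*}
\Pi=\prod_{i\le D}\max(1,b_i/r)=\prod_{i\le D}\frac{b_i}{\min(b_i,r)}\lesssim\frac{n^{1+c}}{m^2}.
\end{equation*}
For each remaining direction choose a nonzero $w_\theta\in\Gamma_\theta\cap(1/r)B$. Then $\phi(w_\theta)$ spans $\theta$, so these vectors are distinct. There are $\Omega(n^{1/3-c}/\log n)$ of them, which forces $b_1/r\gtrsim(n^{1/3-c}/\log n)^{1/D}$. Thus $K=n^{1/(4D)}$ satisfies $K\le r$ and $K\le b_1/r$.

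Represent a remaining incidence, with point $p$ and direction $\theta$, by the pair $\big((p,1),(\phi(w_\theta),0)\big)$. Let $\mathcal F$ be the set of these pairs, let $z=(v_1,0)$, and let
\begin{equation*}
\mathcal B=\Big\{\big((v_0+\phi(u),1),(\phi(u'),0)\big):u\in4B\cap\Z^D,\ u'\in(2/r)B\cap\Z^D\Big\}.
\end{equation*}
The bounds on $K$ imply \eqref{eq:closed}. The independence hypothesis holds because we discarded the direction of $v_1$. Moreover, $|\mathcal B|\lesssim n^{1+c}\Pi\lesssim n^{4/3+4c}$. Lemma~\ref{transfer} now gives
\begin{equation*}
n^{4/3-c}/\log n\lesssim n^{4/3+4c-\gamma/(80D)},
\end{equation*}
which is false for small $c$ and large $n$.
\end{proof}

\section{Rational points of small height}\label{sec_height}

In the projective setting, we first divide the incidences among sublattices of $\Z^3$ and then apply Lemma~\ref{transfer} in each of them. In this section $|\cdot|$ denotes Euclidean length for vectors.

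\begin{proof}[Proof of Theorem~\ref{height}]
Take $c$ sufficiently small compared with $\gamma$. Suppose that a set of at least $H^{4-c}$ incidences avoids one of the two configurations. Represent each point by a primitive integer vector $p$.

Discard the lines with fewer than $H^{1-c}/2$ of these incidences. Each remaining line has a primitive integer normal vector $\ell$. The lattice $\Gamma_\ell=\ell^\perp\cap\Z^3$ has covolume $|\ell|$ and contains two independent vectors of length at most $H$. It therefore has $O(H^2/|\ell|)$ vectors of length at most $H$, and so $|\ell|\lesssim H^{1+c}$. Let $w_\ell$ be a shortest nonzero vector of $\Gamma_\ell$. By Minkowski's theorem, $|w_\ell|\lesssim H^{1/2+c/2}$.

There are $O(H^{3-3c})$ lines with $|\ell|\le H^{1-c}$. A primitive vector $w$ with $|w|\le H$ is orthogonal to $O(H^{2+2c}/|w|)$ integer vectors of length $O(H^{1+c})$. Summing over $w$, we find $O(H^{3-2c})$ lines with $|w_\ell|\le H^{1/2-2c}$. By the Szemer\'edi--Trotter theorem, these two families have $O(H^{4-4c/3})$ incidences, and we discard them.

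For a remaining incidence, write $p\times w_\ell=\pm g\ell$ with an integer $g\ge0$. Then both $g$ and $|w_\ell|$ are at most $g_1=H^{1/2+2c}$. For fixed $\ell$ and $g$, the vectors $p$ lie in at most two progressions with difference $w_\ell$, so there are $O(H^{1/2+2c})$ of them. Thus $O(H^{4-2c})$ incidences have $g\le g_0=H^{1/2-4c}$, and we discard these too. We are left with $\Omega(H^{4-c})$ incidences.

Label each of them by the pair $(g,\Lambda)$, where $\Lambda=\Z p+g\Z^3$. This lattice has index $g^2$ in $\Z^3$. It also contains $w_\ell$: choosing $u\in\Z^3$ with $u\cdot p=1$, we have
\begin{equation*}
w_\ell=(u\cdot w_\ell)\,p-u\times(p\times w_\ell).
\end{equation*}
For fixed $g$, the possible lattices correspond to points of the projective plane over $\Z/g\Z$. So there are $g^{2+o(1)}$ of them.

Fix a label, and let $\mathcal F$ be the set of pairs $(p,w_\ell)$ with this label. Let $z$ be a shortest nonzero vector of $\Lambda$. Then $|z|\lesssim g^{2/3}\le H^{1/3+2c}$. So $z$ is shorter than $w_\ell$ and does not lie in $\Gamma_\ell$, which shows that $p,w_\ell,z$ are independent. Condition \eqref{eq:closed} holds with $K=H^{1/10}$ and
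\begin{equation*}
\mathcal B=\{(u,u')\in\Lambda^2:|u|\le3H,\ |u'|\le2g_1\}.
\end{equation*}
As $g\Z^3\subset\Lambda$ and $g\le g_1\le H$, we have $|\mathcal B|\lesssim H^3g_1^3/g^4$. Applying Lemma~\ref{transfer} and summing over the labels gives
\begin{equation*}
H^{4-c}\lesssim H^{-\gamma/200}\sum_{g_0<g\le g_1}g^{2+o(1)}\,\frac{H^3g_1^3}{g^4}\le H^{4+10c-\gamma/200+o(1)}.
\end{equation*}
This is false for small $c$ and large $H$.
\end{proof}

\section{Triangle-free arrangements}\label{sec_lower}

The construction takes its slopes from a parabola modulo a prime, as in the $C_6$-free graphs of Wenger~\cite{We}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose a prime $q\asymp n^{1/5}$ with $4q^5\le n$. For $a\in[q]$, let $\bar a\in[q]$ be congruent to $a^2$ modulo $q$. Take the points
\begin{equation*}
(x,\ y_1+\sqrt2\,y_2),\qquad x\in[q],\quad y_1,y_2\in[2q^2],
\end{equation*}
and the lines
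\begin{equation*}
y=(a+\sqrt2\,\bar a)\,x+b_1+\sqrt2\,b_2,\qquad a\in[q],\quad b_1,b_2\in[q^2].
\end{equation*}
There are $4q^5$ points and $q^5$ lines. Each line contains $q$ of the points, so there are $q^6$ incidences.

Suppose there is a triangle. Its sides are pairwise nonparallel, so their parameters $a_1,a_2,a_3$ are distinct. Going around the triangle, let $u_i$ be the change in $x$ along side $i$. Then $0<|u_i|<q$. Since the triangle closes up and $\sqrt2$ is irrational,
\begin{equation*}
\sum_iu_i=\sum_iu_ia_i=\sum_iu_i\bar a_i=0.
\end{equation*}
Modulo $q$ this is a nonsingular Vandermonde system. Hence $q$ divides every $u_i$, a contradiction.
\end{proof}

\section{Remarks}\label{sec_remark}

We close with two problems. The first is the general form of the question in~\cite{KLZ}.

\begin{problem}
Does Theorem~\ref{main} hold without any assumption on the point set?
\end{problem}

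Solymosi and Tidor~\cite{SoTi} conjecture that arrangements within a constant factor of the Szemer\'edi--Trotter bound come from projections of boxes over number fields. They also report a proof by AI that they have not yet verified. To solve the problem by our method, one would need a structure theorem of this kind that tolerates a loss of $n^c$. One would also need to extend Theorem~\ref{height} to all such boxes, uniformly in the field. We prove neither. The arithmetic enters our argument through the samples, which must be four-wise independent up to a polynomially small error. We do not see how to obtain such samples from space partitioning.

The arrangement in Theorem~\ref{lower} lies in a progression of rank $3$ and volume $O(n)$. So for lattice-like arrangements, the exponent for triangles now lies between $6/5$ and $4/3-c$. We made no attempt to optimize $c$.

\begin{problem}
Is there a constant $\epsilon>0$ for which arbitrarily large triangle-free arrangements of $n$ points and $n$ lines have $n^{6/5+\epsilon}$ incidences?
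\end{problem}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BF} M.~Balko and N.~Frankl. On forbidden configurations in point-line incidence graphs. arXiv preprint, 2024.

\bibitem{Beh} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \textit{Proc. Nat. Acad. Sci. USA}, 32:331--332, 1946.

\bibitem{CFZ} D.~Conlon, J.~Fox, and Y.~Zhao. A relative Szemer\'edi theorem. \textit{Geom. Funct. Anal.}, 25:733--762, 2015.

\bibitem{Cu} G.~Currier. Sharp Szemer\'edi--Trotter constructions from arbitrary number fields. arXiv preprint, 2023.

\bibitem{El} G.~Elekes. Sums versus products in number theory, algebra and Erd\H{o}s geometry. In \textit{Paul Erd\H{o}s and his Mathematics II}, Bolyai Soc. Math. Stud. 11, pages 241--290, 2002.

\bibitem{GT} B.~Green and T.~Tao. The primes contain arbitrarily long arithmetic progressions. \textit{Ann. of Math.}, 167:481--547, 2008.

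\bibitem{GS} L.~Guth and O.~Silier. Sharp Szemer\'edi--Trotter constructions in the plane. arXiv preprint, 2021.

\bibitem{He} M.~Henk. Successive minima and lattice points. \textit{Rend. Circ. Mat. Palermo (2) Suppl.}, 70:377--384, 2002.

\bibitem{KLZ} L.~K\"odm\"on, A.~Li, and J.~Zeng. Unbalanced Zarankiewicz problem for bipartite subdivisions with applications to incidence geometry. arXiv preprint, 2024.

\bibitem{MS} M.~Mirzaei and A.~Suk. On grids in point-line arrangements in the plane. \textit{Discrete Comput. Geom.}, 65:1232--1243, 2021.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \textit{Combinatorics (Keszthely, 1976)}, pages 939--945. North-Holland, 1978.

\bibitem{SS} A.~Sheffer and O.~Silier. A structural Szemer\'edi--Trotter theorem for Cartesian products. \textit{Discrete Comput. Geom.}, 71, 2024.

\bibitem{Sol} J.~Solymosi. Dense arrangements are locally very dense. I. \textit{SIAM J. Discrete Math.}, 20:623--627, 2006.

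\bibitem{SoTi} J.~Solymosi and J.~Tidor. Tight examples for the Szemer\'edi--Trotter theorem. arXiv:2612.39750, 2026.

\bibitem{SuTo} A.~Suk and I.~Tomon. Hasse diagrams with large chromatic number. \textit{Bull. Lond. Math. Soc.}, 53:747--758, 2021.

\bibitem{SZ} A.~Suk and S.~Zhou. Extremal structure in dense arrangements of $k$-intersecting curves. arXiv:2605.20705, 2026.

\bibitem{ST} E.~Szemer\'edi and W.~T. Trotter. Extremal problems in discrete geometry. \textit{Combinatorica}, 3:381--392, 1983.

\bibitem{TV} T.~Tao and V.~Vu. \textit{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{We} R.~Wenger. Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s. \textit{J. Combin. Theory Ser. B}, 52:113--116, 1991.

\end{thebibliography}}

\end{document}
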